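\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage[nameinlink,capitalise,noabbrev]{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\numberwithin{theorem}{section}
\numberwithin{lemma}{section}
\numberwithin{corollary}{section}
\numberwithin{proposition}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}

\begin{document}

\title{A Large Integer Is a Repunit in at Most\\ Three Pairwise Coprime Bases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Goormaghtigh's conjecture (1917) states that $31$ and $8191$ are the only integers that are repunits of length at least three in two bases. Even the boundedness of the number of such bases is an open problem. We show that every sufficiently large integer is a repunit of length at least three in at most three pairwise coprime bases. This settles the boundedness problem for prime and prime-power bases.
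\end{abstract}

\section{Introduction}

A repunit in base $x$ is an integer all of whose digits in that base equal $1$. Put
\[
R_m(X)=1+X+\cdots+X^{m-1}=\frac{X^m-1}{X-1}.
\]
A \emph{representation} of an integer $N$ is a pair of integers $(x,m)$ with
\begin{equation}\label{eq:rep}
R_m(x)=N,\qquad x\ge2,\qquad m\ge3.
\end{equation}
We call $x$ its \emph{base} and $m$ its \emph{length}. Ratat \cite{Rat16} and Goormaghtigh \cite{Goo17} observed that
\[
31=R_5(2)=R_3(5),\qquad 8191=R_{13}(2)=R_3(90).
\]
Goormaghtigh's conjecture says that no other integer has two representations.

Finiteness of the solutions of $R_m(x)=R_n(y)$ with $m>n\ge3$ is known under various restrictions. Davenport, Lewis and Schinzel \cite{DLS61} fixed both lengths. Balasubramanian and Shorey \cite{BaSh80} fixed the prime divisors of both bases. Bennett, Gherga and Kreso \cite{BGK20} fixed $n$ and assumed $\gcd(m-1,n-1)>1$; see also \cite{NeSh98,BuSh02}.

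A weaker form of the conjecture asks whether the number of representations of $N$ is bounded by an absolute constant. Loxton \cite{Lox86} obtained the bound $(\log N)^{1/2+o(1)}$, and Luca \cite{Luc11} lowered the exponent to $1/4+o(1)$. Shorey \cite{Sho89} gave a bound in terms of the number of prime divisors of $N-1$.

Prime-power bases are of particular interest, because $R_m(q)$ is the number of points of the projective space $\mathrm{PG}(m-1,q)$, and $R_m(p)$ is the divisor sum $\sigma(p^{m-1})$. This case goes back to Bateman and Stemmler \cite{BaSt62}; see \cite[Section~B25]{Guy04}. To our knowledge, no bound independent of $N$ was known even for prime bases. We obtain such a bound whenever the bases are pairwise coprime.

\begin{theorem}[Main theorem]\label{thm:main}
There is an effectively computable absolute constant $N_0$ such that no integer $N\ge N_0$ has four representations with pairwise coprime bases.
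\end{theorem}

Two prime-power bases of the same integer are automatically coprime, which gives the following consequences.

\begin{corollary}\label{cor:main}
The following statements hold.
\begin{enumerate}
\item An integer $N\ge N_0$ has at most three representations whose base is a prime power. Equivalently, at most three spaces $\mathrm{PG}(d,q)$ with $d\ge2$ have $N$ points.
\item For $N\ge N_0$, at most four prime powers $p^a$ satisfy $\sigma(p^a)=N$.
\item For every $N$, both counts are bounded by an absolute constant. So is the number of isomorphism types of socles of doubly transitive groups of degree $N$.
\end{enumerate}
\end{corollary}

We do not prove boundedness for arbitrary bases, nor Goormaghtigh's conjecture itself. The constant $N_0$ given by the proof is far beyond computation.

\cref{thm:main} follows from two incompatible bounds for $\log N$ in terms of the lengths. \cref{sec:known} states the two external results that we use, and \cref{sec:prep} proves two lemmas on the curve $R_m(X)=R_n(Y)$. \cref{sec:short} shows that two lengths cannot both be short, and \cref{sec:long} shows that the product of the lengths cannot be much larger than $\log N$. \cref{sec:four} compares the two bounds.

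\section{Known results and tools}\label{sec:known}

All logarithms are natural. The constants implied by $O$ and $\ll$ are absolute and effective, as are the thresholds implied by ``$N$ is large''.

\subsection{A zero estimate}

The connected algebraic subgroups of $\C^r\times\C^\times$ are the products $V\times T$, where $V$ is a linear subspace of $\C^r$ and $T$ is $\{1\}$ or $\C^\times$. We write the group law additively. We need Philippon's theorem without multiplicities, for this group embedded in $(\mathbb P^1)^{r+1}$.

\begin{proposition}[Special case of Th\'eor\`eme~2.1 of \cite{Phi86}]\label{prop:zero}
Let $r\ge0$, let $D_1,\ldots,D_r,K$ be positive integers, and let $\Sigma\subset\C^r\times\C^\times$ be a finite set containing the identity. Suppose that a nonzero polynomial, of degree at most $D_i$ in the $i$th variable and at most $K$ in the last variable, vanishes at every sum of $r+1$ elements of $\Sigma$. Then there is a proper connected algebraic subgroup $H=V\times T$ such that
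\[
\bigl|(\Sigma+H)/H\bigr|\;K^{\dim T}\prod_{i\in I}D_i\le C_r\,KD_1\cdots D_r
\]
for every $I\subseteq\{1,\ldots,r\}$ for which the projection $V\to\C^I$ is an isomorphism. The constant $C_r$ is effective and depends only on $r$.
\end{proposition}

\subsection{Doubly transitive groups}

The next statement rests on the classification of finite simple groups. It is needed only for the last sentence of \cref{cor:main}.

\begin{proposition}[Section~5 of \cite{Cam81}]\label{prop:groups}
For all but finitely many $N$, the socle of a doubly transitive group of degree $N$ is one of the following:
\begin{itemize}
\item an elementary abelian group of order $N$, or the alternating group $A_N$;
\item $\mathrm{PSL}_m(q)$, with $m\ge2$ and $N=R_m(q)$;
\item $\mathrm{PSU}_3(q)$ or ${}^2G_2(q)$ with $N=q^3+1$, or ${}^2B_2(q)$ with $N=q^2+1$;
\item $\mathrm{Sp}_{2d}(2)$, with $N=2^{d-1}(2^d\pm1)$.
\end{itemize}
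\end{proposition}

\section{Preparations}\label{sec:prep}

We use the notation
\[
L=\log N,\qquad \ell=\lceil\log L\rceil.
\]
If $(x,m)$ is a representation of $N$ and $b=m-1$, then
\begin{equation}\label{eq:basic}
\frac N2<x^b<N,\qquad \frac L2\le b\log x\le L,\qquad b\le2L.
\end{equation}
Distinct representations of $N$ have distinct lengths and distinct bases.

For the rest of this section, fix integers $m>n\ge3$ and put
\[
F(X,Y)=R_n(Y)-R_m(X).
\]
The irreducibility of $F$ goes back to \cite{DLS61}. We include a short proof.

\begin{lemma}[Irreducibility]\label{lem:irred}
The polynomial $F$ is irreducible in $\Q(X)[Y]$.
\end{lemma}

\begin{proof}
Otherwise Gauss's lemma gives $F=F_1F_2$, with $F_1,F_2\in\Q[X,Y]$ monic and of positive degree in $Y$. As $X\to+\infty$, the roots of $F$ in $Y$ are $(\zeta+o(1))X^{(m-1)/(n-1)}$, one for each $(n-1)$th root of unity $\zeta$. Hence $\operatorname{Res}_Y(F_1,F_2)$ is an unbounded polynomial in $X$, and it has a complex zero. So $F_1$ and $F_2$ have a common zero, at which $F$ and both its partial derivatives vanish. This means that $R_m$ and $R_n$ have a common critical value $\lambda$.

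Let $k\in\{m,n\}$, and choose $\gamma$ with $R_k(\gamma)=\lambda$ and $R_k'(\gamma)=0$. Then $\gamma$ is a multiple root of $X^k-1-\lambda(X-1)$, so
\[
k\gamma^{k-1}=\lambda,\qquad (k-1)\lambda\gamma=k(\lambda-1).
\]
These equations force $\lambda\ne0,1$. With $\theta=\lambda/(\lambda-1)$, they give
\begin{equation}\label{eq:critical}
\gamma=\frac{k}{(k-1)\theta},\qquad
\frac{\theta^k}{\theta-1}=\frac{k^k}{(k-1)^{k-1}}\qquad(k=m,n).
\end{equation}
The function $s\log s-(s-1)\log(s-1)$ has the strictly decreasing derivative $\log(s/(s-1))$. Dividing the second equation for $k=m$ by that for $k=n$ therefore gives $|\theta|<n/(n-1)$. The equation for $k=n$ then gives
\[
|\theta-1|<\frac1{n-1}\le\frac12,\qquad\text{so}\qquad|\arg\theta|<\frac\pi6.
\]

The two equations for $\theta$ determine $|\theta|$ and $|\theta-1|$, and they hold for every conjugate of $\theta$. Thus every conjugate is $\theta$ or $\bar\theta$, and $\theta$ has degree at most $2$. Since $\theta^{m-n}$ is rational, $\theta/\bar\theta$ is a root of unity of degree at most $2$. Its argument is less than $\pi/3$ in absolute value, so it equals $1$. Hence $\theta>0$, and $\gamma>0$ by \eqref{eq:critical}. But $R_k'$ has no positive root.
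\end{proof}

The polynomial $R_n(Y)-1=Y+Y^2+\cdots+Y^{n-1}$ has a compositional inverse with integer coefficients. So there is a unique series
\[
\eta\in X\Z[[X]]\qquad\text{with}\qquad R_n(\eta)=R_m(X).
\]
We need to know that $\eta$ converges on almost all of the unit disc.

\begin{lemma}[The branch at the origin]\label{lem:branch}
There is $\rho\in(0,1)$ with $\log(1/\rho)\ll(\log n)/n$ such that $\eta$ is holomorphic near the disc $|X|\le\rho$ and satisfies $|\eta|\le1$ on it.
\end{lemma}

\begin{proof}
First let $n\ge27$. Put $\delta=2(\log n)/n\le1/4$ and $\rho=1-2\delta$. We have
\[
(1-X)(1-Y)F=(Y-X)-Y^n(1-X)+X^m(1-Y).
\]
If $|X|\le\rho$ and $|Y|=1-\delta$, then $|Y-X|\ge\delta$. The other two terms have total modulus at most $4(1-\delta)^n\le4/n^2<\delta$. By Rouch\'e's theorem, $F(X,\cdot)$ has exactly one zero in $|Y|<1-\delta$, counted with multiplicity. The inequality is strict, so this persists on a slightly larger disc. The zero is holomorphic in $X$ and vanishes at $X=0$, so it is $\eta$.

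For $n<27$, take $\rho=1/8$. If $|X|\le1/8$ and $|Y|=1/4$, then $|F-Y|\le\frac1{12}+\frac17<|Y|$, and the same argument applies.
\end{proof}

\section{Exclusion of short lengths}\label{sec:short}

The argument of this section is in the tradition of Runge's method and of Bombieri's form of Weil's decomposition theorem \cite{Bom83}. We need a bound that is polynomial in the lengths, and we obtain it from one determinant.

\begin{proposition}[Two coprime bases]\label{prop:short}
Let $(x,m)$ and $(y,n)$ be representations of $N$ with $m>n$ and $\gcd(x,y)=1$. Then
\[
L\ll m^2n\log n.
\]
\end{proposition}

\begin{proof}
Put $b=m-1$ and $c=n-1$. Define polynomials with integer coefficients by
\[
A(X)=\frac{R_m(X)-N}{X-x},\qquad B(Y)=\frac{R_n(Y)-N}{Y-y}.
\]
The equation $R_n(\eta)=R_m(X)$ gives two expressions for one power series:
\begin{equation}\label{eq:h}
h:=\frac{B(\eta)}{X-x}=\frac{A(X)}{\eta-y}.
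\end{equation}
By the first, the coefficients of $h$ lie in $\Z[1/x]$. By the second, they lie in $\Z[1/y]$. As $x$ and $y$ are coprime, $h\in\Z[[X]]$.

Consider the $r=2bc+1$ integral power series
\begin{equation}\label{eq:series}
X^j\eta^i\quad(0\le j<2b,\ 0\le i<c),\qquad h.
\end{equation}
We claim that every nontrivial rational linear combination of them vanishes at $X=0$ to order less than $3bc$. Multiplied by $X-x$, such a combination becomes $Q(X,\eta)$, where
\[
Q=(X-x)Q_1(X,Y)+\gamma B(Y),\qquad \deg_XQ\le2b,\qquad\deg_YQ<c,
\]
and $(Q_1,\gamma)\ne(0,0)$. If $Q$ were zero, setting $X=x$ would give $\gamma=0$, and then $Q_1=0$. So $Q\ne0$. By \cref{lem:irred}, $\operatorname{Res}_Y(F,Q)$ is a nonzero polynomial in $X$. Its degree is at most $2bc+b(c-1)<3bc$. It lies in the ideal $(F,Q)$, so it is a multiple of $Q(X,\eta)$ in $\Q[[X]]$. This proves the claim.

Form the matrix whose rows are the first $3bc$ coefficients of the series \eqref{eq:series}. By the claim it has a nonzero $r\times r$ minor $\mathcal D$, and $|\mathcal D|\ge1$ because the entries are integers. Put $\widetilde h=(X/x)^{2b}h$. The difference
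\[
h-\widetilde h=B(\eta)\,\frac{1-(X/x)^{2b}}{X-x}
\]
is a rational linear combination of the other series in \eqref{eq:series}. We may therefore replace $h$ by $\widetilde h$ without changing $\mathcal D$.

Take $\rho$ from \cref{lem:branch}. On the circle $|X|=\rho$ we have $|X^j\eta^i|\le1$, $|X-x|\ge1$ and
\[
|B(\eta)|\le\sum_{k=1}^{c}\sum_{i=0}^{k-1}y^i<N.
\]
By \eqref{eq:basic}, $|\widetilde h|\le Nx^{-2b}<4/N$ on this circle. Cauchy's inequality bounds the entries of the last row by $4\rho^{-3bc}/N$, and all other entries by $\rho^{-3bc}$. Hence
\[
1\le|\mathcal D|\le r!\,\rho^{-3bcr}\,\frac4N.
\]
Taking logarithms,
\[
L\ll bc\log(bc)+b^2c^2\,\frac{\log n}{n}\ll m^2n\log n.\qedhere
\]
\end{proof}

\section{Exclusion of long lengths}\label{sec:long}

This section proves the opposite bound.

\begin{proposition}[Product of the lengths]\label{prop:long}
Let $N$ be large, let $1\le t\le4$, and let $(x_i,b_i+1)$, $1\le i\le t$, be representations of $N$ with pairwise coprime bases. Then
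\[
b_1\cdots b_t\le L\,\ell^{161}.
\]
\end{proposition}

Put
\[
h_i=\log x_i,\qquad w_i=\frac{x_i}{x_i-1}.
\]
Equation \eqref{eq:rep} reads $x_i^{b_i}w_i=N+1/(x_i-1)$, so
\begin{equation}\label{eq:forms}
b_ih_i+\log w_i=L+O(1/N),\qquad 0<\log w_i\le\min\{h_i,\,2/x_i\}.
\end{equation}
Loxton \cite{Lox86} treated these relations as simultaneous linear forms in logarithms. We do the same, using Schneider's method in the form of Laurent's interpolation determinants \cite{Lau94}. Shorey \cite{Sho74} observed that such arguments improve when all the numbers involved are close to $1$. Here only the $w_i$ are close to $1$, each at its own scale, so we give each $\log w_i$ a variable with its own degree.

There are three steps. We first remove the multiplicative relations among the $x_i$ and $w_i$. We then build a rational matrix of full rank. Finally, we show that this matrix is too close to a matrix of small rank.

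Discarding the representations with $b_i<\ell^{12}$ changes the product by a factor of at most $\ell^{48}$. It is therefore enough to derive a contradiction from
\begin{equation}\label{eq:hyp}
b_i\ge\ell^{12}\quad(1\le i\le t),\qquad b_1\cdots b_t>L\,\ell^{113}.
\end{equation}
For the rest of the section, we assume \eqref{eq:hyp} and that $N$ is large.

\subsection{Multiplicative relations and coordinates}

Put $U_i=\lfloor b_i/\ell^{12}\rfloor\ge1$. For a subset $S\subseteq\{1,\ldots,t\}$, to be chosen in the next lemma, let $S_0=\{0\}\cup S$ and
\begin{align*}
\Xi&=\{(u,v)\in\Z^t\times\Z^t: v_i=0\text{ for }i\notin S\},\\
\cB(R)&=\{(u,v)\in\Xi: |u_i|,|v_i|\le RU_i\text{ for all }i\}.
\end{align*}
For $\xi=(u,v)\in\R^t\times\R^t$, put
\[
\alpha(\xi)=\prod_{i=1}^tx_i^{u_i}w_i^{v_i}.
\]

\begin{lemma}[Coordinates]\label{lem:coord}
There are a set $S$, a positive integer $\Delta\le L^{O(1)}$ and an additive map $\tau:\Xi\to\Delta^{-1}\Z^{S_0}$ with the following properties. The map $\alpha$ is injective on $\Xi$, and every $\xi\in\cB(32)$ satisfies
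\begin{equation}\label{eq:logalpha}
\log\alpha(\xi)=\tau_0(\xi)L+\sum_{i\in S}\tau_i(\xi)\log w_i+O(L/N),
\end{equation}
\begin{equation}\label{eq:tausize}
|\tau_0(\xi)|\ll\ell^{-12},\qquad|\tau_i(\xi)|\ll L\ell^{-12}\quad(i\in S).
\end{equation}
\end{lemma}

\begin{proof}
We write $\|\cdot\|$ for the maximum norm and $\nu_p$ for the $p$-adic valuation. Define linear forms on $\R^t\times\R^t$ by
\[
z_0=\sum_{i=1}^t\frac{u_i}{b_i},\qquad z_i=v_i-\frac{u_i}{b_i}\quad(1\le i\le t).
\]
By \eqref{eq:forms},
\begin{equation}\label{eq:z}
\log\alpha(u,v)=z_0L+\sum_{i=1}^tz_i\log w_i+O\Bigl(\frac1N\max_i\frac{|u_i|}{b_i}\Bigr).
\end{equation}

Let $\cK$ be the real space of all $(u,v)$ such that
\[
\sum_i\bigl(u_i\nu_p(x_i)+v_i\nu_p(w_i)\bigr)=0\qquad\text{for every prime }p.
\]
Then $\alpha=1$ on $\cK$, and every integer vector with $\alpha=1$ lies in $\cK$. Let $(u,v)\in\cK$ and $p\mid x_i$. Since the bases are pairwise coprime,
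\[
(u_i+v_i)\nu_p(x_i)=\sum_{j\ne i}v_j\nu_p(x_j-1).
\]
Multiply by $\log p$ and sum over $p\mid x_i$. This gives $|u_i+v_i|h_i\le\sum_{j\ne i}|v_j|h_j$, so $|u_i|h_i\le\sum_j|v_j|h_j$. By \eqref{eq:basic} and \eqref{eq:hyp},
\begin{equation}\label{eq:kernel}
\frac{|u_i|}{b_i}\le2\sum_j\frac{|v_j|}{b_j}\le\frac{8\|v\|}{\ell^{12}}\qquad\text{on }\cK.
\end{equation}

In particular, the projection $(u,v)\mapsto v$ is injective on $\cK$. Take a basis of its image, and choose a set $J$ of $\dim\cK$ coordinates for which the corresponding minor has the largest absolute value. (If $\cK=0$, then $J$ is empty.) By Cramer's rule, $\|v\|\le4\|v_J\|$ on $\cK$. With \eqref{eq:kernel}, this gives $\|z_J-v_J\|\le\frac12\|v_J\|$ on $\cK$. So both $v_J$ and $z_J$ map $\cK$ isomorphically onto $\R^J$, and
\begin{equation}\label{eq:kernel2}
|z_i|+\frac{|u_i|}{b_i}\ll\|z_J\|\qquad\text{on }\cK\quad(1\le i\le t).
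\end{equation}

Let $S=\{1,\ldots,t\}\setminus J$. Then $\Xi\cap\cK=0$, so $\alpha$ is injective on $\Xi$. For $\xi\in\Xi$, let $\kappa(\xi)$ be the unique element of $\cK$ with $z_J(\kappa(\xi))=z_J(\xi)$, and put
\[
\tau_i(\xi)=z_i\bigl(\xi-\kappa(\xi)\bigr)\qquad(i\in S_0).
\]
The equations defining $\cK$ have at most eight unknowns and integer coefficients of absolute value at most $2L$. Also $b_i\le2L$. By Cramer's rule, $\tau$ is given by a rational matrix with a common denominator $\Delta\le L^{O(1)}$.

Now let $\xi\in\cB(32)$. For $1\le i\le t$, the values of $z_i$ and $u_i/b_i$ at $\xi$ are $O(L\ell^{-12})$. By \eqref{eq:kernel2}, the same holds at $\kappa(\xi)$. This gives the second bound in \eqref{eq:tausize}. Applying \eqref{eq:z} to $\xi-\kappa(\xi)$ gives \eqref{eq:logalpha}. Finally, $|\log\alpha(\xi)|\le64\sum_iU_ih_i\ll L\ell^{-12}$, so \eqref{eq:logalpha} gives the first bound in \eqref{eq:tausize}.
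\end{proof}

\subsection{A matrix of full rank}

Put $d=|S_0|\le5$ and choose the degrees
\[
K=\ell^{11},\qquad D_0=\lfloor L/\ell^2\rfloor,\qquad D_i=\lfloor b_i/\ell^2\rfloor\quad(i\in S).
\]
Fix an ordering of $S_0$ in which the numbers $D_i$ are nonincreasing. For a linear subspace $V\subseteq\C^{S_0}$, let $I(V)$ be the set of those $i\in S_0$ for which the $i$th coordinate, as a function on $V$, is not a linear combination of the earlier coordinates. Three properties follow directly from this definition.
\begin{itemize}
\item[(a)] The projection $V\to\C^{I(V)}$ is an isomorphism.
\item[(b)] On $V$, each coordinate outside $I(V)$ is a linear combination of earlier coordinates belonging to $I(V)$.
\item[(c)] If $V'\subseteq V$, then $I(V')\subseteq I(V)$.
\end{itemize}
Put $\mu(V)=\prod_{i\in I(V)}D_i$.

Linear relations among the lengths may cause the points $\tau(\xi)$ to concentrate in a subspace. As in the work of Philippon and Waldschmidt \cite{PhWa88}, we choose such a subspace before applying the zero estimate.

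\begin{lemma}[Full rank]\label{lem:rank}
There is a subspace $V\subseteq\C^{S_0}$ with the following property. Let $M$ be the matrix with entries
\[
\alpha(\xi)^k\prod_{i\in I(V)}\tau_i(\xi)^{a_i},
\]
whose rows are indexed by the pairs $(a,k)$ with $0\le a_i\le D_i$ and $0\le k\le K$, and whose columns are indexed by the $\xi\in\cB(32)$ with $\tau(\xi)\in V$. Then the rows of $M$ are linearly independent.
\end{lemma}

\begin{proof}
Call a subspace $V$ of dimension $r$ \emph{crowded} if the set
\[
\mathcal A(V)=\{\xi\in\cB(2^{d-r}):\tau(\xi)\in V\}
\]
has at least $\ell^{r+1}K\mu(V)$ elements. The whole space is crowded. Indeed, $2U_i+1\ge b_i/\ell^{12}$, so \eqref{eq:hyp} gives
\[
|\cB(1)|\ge\ell^{-96}\prod_{i=1}^tb_i\prod_{i\in S}b_i>\ell^{17}L\prod_{i\in S}b_i\ge\ell^{d+1}K\mu(\C^{S_0}).
\]
Let $V$ be a crowded subspace of the least dimension $r$, and identify it with $\C^{I(V)}$ by (a). Put
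\[
\Sigma=\{(\tau(\xi),\alpha(\xi)):\xi\in\mathcal A(V)\}\subset V\times\C^\times.
\]
Since $(r+1)2^{d-r}\le2^d\le32$, every sum of $r+1$ elements of $\mathcal A(V)$ indexes a column of $M$.

Suppose that the rows of $M$ are dependent. By \cref{prop:zero} and (c), there is a proper subgroup $H=V'\times T$ of $V\times\C^\times$ with
\begin{equation}\label{eq:obstruction}
\bigl|(\Sigma+H)/H\bigr|\;K^{\dim T}\mu(V')\ll K\mu(V).
\end{equation}
If $T=\{1\}$, the injectivity of $\alpha$ gives $|(\Sigma+H)/H|=|\mathcal A(V)|\ge\ell K\mu(V)$. This contradicts \eqref{eq:obstruction} for large $N$.

If $T=\C^\times$, then $r'=\dim V'<r$, so $V'$ is not crowded. Two elements of $\mathcal A(V)$ that give the same class modulo $H$ differ by an element of $\mathcal A(V')$, because $2\cdot2^{d-r}\le2^{d-r'}$. Each class therefore comes from fewer than $\ell^rK\mu(V')$ elements, and
\[
|(\Sigma+H)/H|>\ell\,\frac{\mu(V)}{\mu(V')}.
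\]
This also contradicts \eqref{eq:obstruction} for large $N$.
\end{proof}

\subsection{Approximation by a matrix of small rank}

Keep $V$ and $M$ from \cref{lem:rank}, and let $P$ be the number of rows of $M$. Then
\begin{equation}\label{eq:P}
K\mu(V)<P\le L^{O(1)}.
\end{equation}

\begin{lemma}[Small rank]\label{lem:approx}
We can write $M=M_0+M_1$, where $M_0$ has rank at most $P/2$. The entries of $M_0$ have absolute value at most $e^{O(L/\ell)}$, and those of $M_1$ have absolute value at most $N^{-1/2}e^{O(L/\ell)}$.
\end{lemma}

\begin{proof}
Let $\xi\in\cB(32)$ and $0\le k\le K$, and write $\tau_i=\tau_i(\xi)$. Put
\[
s_0=k\tau_0L,\quad E_0=\lceil L\rceil,\qquad s_i=k\tau_i\log w_i,\quad E_i=b_i\quad(i\in S).
\]
By \eqref{eq:forms} and \cref{lem:coord},
\[
\alpha(\xi)^k=\bigl(1+O(KL/N)\bigr)\prod_{i\in S_0}e^{s_i},\qquad
|s_0|\ll\frac L\ell,\qquad|s_i|\ll\frac{L}{\ell x_i}\quad(i\in S).
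\]
Replace each $e^{s_i}$ by the first $E_i$ terms of its Taylor series. The truncated series has absolute value at most $e^{|s_i|}$, and the error is at most
\[
e^{|s_i|}\bigl(e|s_i|/E_i\bigr)^{E_i}.
\]
For $i=0$ we have $e|s_0|/E_0\ll1/\ell$, so the second factor is at most $1/N$. For $i\in S$, \eqref{eq:basic} gives
\[
\frac{e|s_i|}{E_i}\ll\frac{\log x_i}{\ell x_i}\le\frac1{\ell\sqrt{x_i}},
\]
so the second factor is at most $x_i^{-b_i/2}\le(2/N)^{1/2}$. Consequently there is a polynomial $T_k$, independent of $\xi$, with
\[
|\alpha(\xi)^k-T_k(\tau(\xi))|\le N^{-1/2}e^{O(L/\ell)},\qquad|T_k(\tau(\xi))|\le e^{O(L/\ell)}.
\]
Its degree in the $i$th variable is at most $E_i-1\le2\ell^2D_i$ for every $i\in S_0$.

Obtain $M_0$ from $M$ by replacing $\alpha(\xi)^k$ with $T_k(\tau(\xi))$, and put $M_1=M-M_0$. Since $\sum_iD_i\ll L/\ell^2$ and $|\tau_i|\le L$, each monomial $\prod_i\tau_i^{a_i}$ has absolute value at most $e^{O(L/\ell)}$. This proves the bounds on the entries.

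Each row of $M_0$ lists the values, at points of $V$, of a polynomial of degree at most $3\ell^2D_j$ in the $j$th variable for every $j\in S_0$. Use (b) to eliminate the variables outside $I(V)$. A variable $i\in I(V)$ gains degree only from later variables $j$, and these have $D_j\le D_i$. Its new degree is therefore at most $15\ell^2D_i$. For large $N$, it follows that
\[
\operatorname{rank}M_0\le\prod_{i\in I(V)}(15\ell^2D_i+1)\le16^5\ell^{10}\mu(V)\le\frac12K\mu(V)<\frac P2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of \cref{prop:long}]
By \cref{lem:rank}, $M$ has a nonzero $P\times P$ minor $\mathcal D$. All entries of $M$ become integers after multiplication by
\[
\Delta^{\sum_iD_i}\prod_{i=1}^t\bigl(x_i(x_i-1)\bigr)^{64KU_i}.
\]
This number is at most $e^{O(L/\ell)}$, because $\log\Delta\ll\ell$, $\sum_iD_i\ll L/\ell^2$ and $KU_ih_i\le L/\ell$. Hence
\begin{equation}\label{eq:lower}
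\log|\mathcal D|\ge-O(PL/\ell).
\end{equation}

Now expand $\mathcal D$ by multilinearity in the rows, using \cref{lem:approx}. Each of the $2^P$ resulting determinants vanishes unless at least $P/2$ of its rows come from $M_1$. Thus
\[
|\mathcal D|\le2^PP!\,N^{-P/4}e^{O(PL/\ell)}.
\]
By \eqref{eq:P}, $\log(2^PP!)\ll P\ell$. Comparison with \eqref{eq:lower} gives $L/4\ll L/\ell+\ell$, which is false for large $N$. So \eqref{eq:hyp} is impossible.
\end{proof}

\section{No four coprime bases}\label{sec:four}

\begin{proof}[Proof of \cref{thm:main}]
Suppose that a large integer $N$ has four representations $(x_i,b_i+1)$ with pairwise coprime bases. Order them so that $b_1>b_2>b_3>b_4\ge2$. Apply \cref{prop:short} to the two shortest. Since $b_4\le2L$, we get
\begin{equation}\label{eq:final}
L\ll b_3^2b_4\,\ell.
\end{equation}
Applying \cref{prop:long} to all four representations gives
\[
b_3^3b_4\le b_1b_2b_3b_4\le L\,\ell^{161}\ll b_3^2b_4\,\ell^{162}.
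\]
Hence $b_4<b_3\ll\ell^{162}$, and \eqref{eq:final} yields $L\ll\ell^{487}$. As $\ell=\lceil\log L\rceil$, this bounds $N$ effectively.
\end{proof}

\begin{proof}[Proof of \cref{cor:main}]
If $(p^a,m)$ is a representation of $N$ with $p$ prime, then
\[
N-1=p^a\bigl(1+p^a+\cdots+p^{a(m-2)}\bigr),
\]
so $a=\nu_p(N-1)$. Distinct prime-power bases of $N$ are therefore powers of distinct primes, and the first statement follows from \cref{thm:main}.

We have $\sigma(p^a)=R_{a+1}(p)$. For $N\ge N_0$, the equation $\sigma(p^a)=N$ thus has at most three solutions with $a\ge2$. It has at most one with $a=1$. This proves the second statement.

For $N<N_0$, both counts are at most $\log N_0/\log2$, since distinct solutions have distinct lengths. Finally, consider the list in \cref{prop:groups}. The groups $\mathrm{PSL}_m(q)$ with $m\ge3$ correspond to representations of $N$ with a prime-power base. Every other family contributes at most two groups of each degree. The finitely many exceptional degrees contribute finitely many socles in all, and the third statement follows.
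\end{proof}

\end{document}
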